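\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\bbR{\mathbb R}
\newcommand\cF{\mathcal F}
\newcommand\one{\mathbf 1}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\tX{\widetilde X}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[Moment convergence of balanced P\'olya processes: a short proof]
{A short proof of moment convergence for balanced P\'olya processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
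\subjclass[2020]{60C05, 60F05}

\begin{document}

\begin{abstract}
Janson and Pouyanne proved that the normalized composition of a small, balanced,
irreducible P\'olya urn tends to a normal law together with all its moments.
We give a short, self-contained proof, which shows that even the moment
generating function converges. A single identity yields both the moment bounds
and the normal limit.
\end{abstract}

\maketitle

\section{Introduction}

A P\'olya urn with $s$ colours is specified by a nonrandom vector
$X_0\in[0,\infty)^s\setminus\{0\}$ and a real \emph{replacement matrix}
$R=(r_{ij})_{i,j=1}^s$. Write $|x|:=\sum_i|x_i|$. Given the composition $X_n$
at time $n$, colour $k$ is drawn with probability $X_{nk}/|X_n|$, and $X_{n+1}$
is obtained by adding row $k$ of $R$ to $X_n$. Throughout, $r_{ij}\ge0$ for
$i\ne j$, and the urn is \emph{tenable}: no coordinate of $X_n$ ever becomes
negative.

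The urn is \emph{balanced} if $R\one=m\one$ for some $m>0$, where
$\one:=(1,\dots,1)^t$, and \emph{irreducible} if $R$ is. When both hold, the
Perron--Frobenius theorem shows that $m$ is an algebraically simple eigenvalue,
with a positive left eigenvector $v$; we take $|v|=1$. Such an urn is
\emph{small} if all other eigenvalues $\lambda$ satisfy $\Re\lambda\le m/2$. It
is \emph{strictly small} if all these inequalities are strict, and
\emph{critically small} if at least one is an equality. With an exponent $\nu$
specified below, put
\begin{equation}\label{norm}
 b_n:=\sqrt{n\log^\nu n},\qquad \tX_n:=\frac{X_n-nmv}{b_n},\qquad n\ge2.
\end{equation}

For small urns, asymptotic normality of $\tX_n$ was proved by
Janson~\cite{J04} through the branching process embedding of Athreya and
Karlin~\cite{AK}; see Bai and Hu~\cite{BH} and Zhang~\cite{Z} for martingale
approaches. Janson and Pouyanne~\cite{JP} showed that all moments converge as
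well. They bounded the moments by the algebraic theory of Pouyanne~\cite{P}, and
then appealed to the limit theorem of~\cite{J04}. The simplest earlier proof
known to us is that of Janson~\cite{J25}, which builds on~\cite{J20} and has
been extended by Desmarais~\cite{De} to urns balanced in expectation. It writes
$X_n-\E X_n$ as a sum of martingale differences weighted by products of
matrices, estimates these products on each Jordan block, and applies
Burkholder's inequality. This again gives moment bounds only, and the normal
limit has to be supplied by a separate theorem.

Here we obtain the bounds and the limit from one computation. We pair $X_j$
with the vector $(n/j)^{R/m}\theta/b_n$, which cancels the drift up to a
summable error, and expand the exponential of each increment to second order.
The result is an identity for the moment generating function
(Lemma~\ref{Lid}). Estimated crudely, it bounds all moments. These bounds then
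show that the error term in the same identity tends to zero. The proof needs no
matrix products, no martingale inequality and no previous limit theorem for urns
or martingales.

The following statements are \cite[Theorems 1.1 and 1.2 and Corollary 1.3]{JP},
with the additional conclusion \eqref{mgf}. Unspecified limits are taken as
$n\to\infty$.

\begin{theorem}\label{T1}
For a balanced, irreducible, strictly small urn, let $\nu=0$. There is a
positive semidefinite matrix $\Sigma$ such that
\begin{equation}\label{mgf}
 \E e^{\ip{\tX_n,\theta}}\to e^{\theta^t\Sigma\theta/2}
 \qquad\text{for every }\theta\in\bbR^s.
\end{equation}
Moreover, $\tX_n\dto N(0,\Sigma)$ and all mixed moments converge. In particular,
$\E X_n=nmv+o(b_n)$ and $\Var(X_n)=b_n^2\Sigma+o(b_n^2)$.
\end{theorem}

\begin{theorem}\label{T2}
For a balanced, irreducible, critically small urn, let $d+1$ be the maximal size
of a Jordan block of $R$ whose eigenvalue has real part $m/2$. Then all
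conclusions of Theorem~\ref{T1} hold with $\nu=2d+1$.
\end{theorem}

\begin{corollary}\label{C}
In the setting of either theorem, let $w\in\bbR^s$, $Y_n:=\ip{X_n,w}$ and
$\gamma:=w^t\Sigma w$. Then $\E Y_n=nm\ip{v,w}+o(b_n)$ and
$\Var Y_n=(\gamma+o(1))b_n^2$. If $\gamma\ne0$, then
$(Y_n-\E Y_n)/\sqrt{\Var Y_n}$ tends to $N(0,1)$ in distribution and with all
moments.
\end{corollary}

\begin{remark}
The ingredients have a history. The sequence $S_j$ in Lemma~\ref{Lid} is an
approximate version of the martingale used in \cite{BH,J20,J25}. Real powers of
matrices and integral formulas for $\Sigma$ are familiar in this subject; in
particular, \eqref{Sigma} below is of the form given in \cite{Z}. Dividing
exponentials by their conditional means is a classical route to martingale
central limit theorems, see \cite{HH}. Step~1 of the final proof is in essence
the Azuma--Hoeffding argument, which was applied to urns in, for example,
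\cite{Da}. Our contribution is to combine these ideas in one identity from which
the whole result follows.
\end{remark}

\begin{remark}
The proof also covers the variants discussed in \cite{JP}. Irreducibility and
the signs of the $r_{ij}$ serve only to make $m$ simple and to provide $v$. It
is enough that the urn be tenable and balanced, with $m$ simple and
$\Re\lambda\le m/2$ for the other eigenvalues. Then $v$ is normalized by
$\ip{v,\one}=1$, and it is nonnegative by \eqref{lln}.

One may also allow activities $a_k\ge0$ and bounded random replacement vectors
$\xi_k$ with $\ip{a,\xi_k}=m$ a.s. Take $R:=(a_k\E\xi_{kj})_{k,j}$, replace
$\one$ by $a$ and $|X_n|$ by $\ip{a,X_n}$, and replace the first sum in
\eqref{q} by $\sum_ka_kp_k\E\ip{\xi_k,h}^2$. The increment $(Rh)_K$ in the proof
of Lemma~\ref{Lid} becomes $\ip{\xi_K,h}$, the vectors $p_n$ remain bounded, and
the estimates are unchanged. Boundedness of $\xi_k$ is automatic if all $a_k>0$
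and its coordinates are bounded below. We do not treat unbounded replacements or
large urns, for which \cite{J25} gives moment bounds.
\end{remark}

\section{Preliminaries}

Dividing $X_n$ and $R$ by $m$, we may assume that $m=1$. Then $|X_n|=|X_0|+n$.
Let $p_n:=X_n/|X_n|$, and let $\cF_n$ be the $\sigma$-field generated by the
first $n$ draws.

The hyperplane $H:=\{\theta\in\bbR^s:\ip{v,\theta}=0\}$ is $R$-invariant, and
$\bbR^s=H\oplus\bbR\one$. Hence the Jordan blocks of $R|_H$ are those of $R$
with eigenvalue different from $1$. For $\theta\in\bbR^s$, put
$\theta^\circ:=\theta-\ip{v,\theta}\one\in H$. Then
\begin{equation}\label{red}
 \ip{\tX_n,\theta}
 =\frac{\ip{X_n,\theta^\circ}}{b_n}+\frac{\ip{v,\theta}|X_0|}{b_n}.
\end{equation}
The last term is nonrandom and tends to $0$, so it suffices to study
$\ip{X_n,\theta}/b_n$ for $\theta\in H$.

Drawing colour $k$ adds $(Rh)_k$ to $\ip{X_n,h}$, for any $h\in\bbR^s$. If the
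colour has distribution $p$, this increment has mean $\ip{p,Rh}$ and variance
\begin{equation}\label{q}
 q_p(h):=\sum_kp_k(Rh)_k^2-\ip{p,Rh}^2.
\end{equation}
We write $q:=q_v$, and note that $q_p(h)=q(h)+O(|h|^2|p-v|)$.

For $t>0$, let $t^R:=e^{(\log t)R}$. Given $\theta\in H$ and $n\ge2$, define
\begin{equation}\label{h}
 h_n(x):=b_n^{-1}(n/x)^R\theta\quad(1\le x\le n),
 \qquad \sigma_n^2:=\int_1^nq(h_n(x))\dd x.
\end{equation}
The constants $C$, and those implicit in $O(\cdot)$, are nonrandom and depend
only on the urn and $\theta$.

Besides the Cram\'er--Wold device, we use two textbook facts. If
$\E e^{tZ_n}\to\E e^{tZ}<\infty$ for all real $t$, then $Z_n\dto Z$
(Curtiss~\cite{Cu}). If $Z_n\dto Z$ and $\sup_n\E e^{|Z_n|}<\infty$, then all
moments converge, by uniform integrability.

\section{Proofs}

\subsection{The test vectors}

\begin{lemma}\label{Lh}
Let $\theta\in H$.
\begin{enumerate}
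\item[(i)] We have $|h_n(x)|\le Cx^{-1/2}$ and $\sum_{j=1}^n|h_n(j)|^2\le C$.
Moreover, $h_n(x)\to0$ for each fixed $x$.
\item[(ii)] The sequence $\sigma_n^2$ has a finite limit $\sigma^2(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y(u):=e^{-u/2}e^{uR}\theta$ and $T:=\log n$. Then
\[
 h_n(x)=\frac{y(\log(n/x))}{\sqrt{xT^\nu}},\qquad
 \sigma_n^2=T^{-\nu}\int_0^Tq(y(u))\dd u.
\]
By the Jordan form of $R|_H$, the function $y(u)$ is a finite sum of constant
vectors multiplied by $u^ke^{(\lambda-1/2)u}$, where $\lambda\neq1$ is an
eigenvalue with a Jordan block of size greater than $k$.

If the urn is strictly small, then $|y(u)|\le Ce^{-\delta u}$ on $[0,\infty)$
for some $\delta>0$. This gives (ii), and also
$|h_n(x)|^2\le Cx^{-1}(x/n)^{2\delta}$, which implies (i).

If it is critically small, then $y(u)=u^dg(u)+o(u^d)$ as $u\to\infty$, where $g$
is a trigonometric polynomial with real frequencies. Thus $|y(u)|\le C(1+u)^d$
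and $|h_n(x)|^2\le C/(x\log n)$, which implies (i). Furthermore,
$q(y(u))=u^{2d}\sum_\omega c_\omega e^{\ii\omega u}+o(u^{2d})$, with a finite
sum over real $\omega$. Substituting $u=Tz$ and using the Riemann--Lebesgue
lemma,
\[
 \sigma_n^2=\sum_\omega c_\omega\int_0^1z^{2d}e^{\ii\omega Tz}\dd z+o(1)
 \to\frac{c_0}{2d+1}.\qedhere
\]
\end{proof}

A pointwise limit of nonnegative quadratic forms is again such a form. We can
therefore define a positive semidefinite matrix $\Sigma$ by
\begin{equation}\label{Sigma}
 \theta^t\Sigma\theta:=\sigma^2(\theta^\circ)
 =\lim_{T\to\infty}T^{-\nu}\int_0^Te^{-u}q\bigl(e^{uR}\theta^\circ\bigr)\dd u,
 \qquad\theta\in\bbR^s.
\end{equation}

\subsection{An exponential identity}

\begin{lemma}\label{Lid}
Let $\theta\in H$ and $n\ge2$, and put $S_j:=\ip{X_j,h_n(j)}$ for $1\le j\le n$,
so that $S_n=\ip{X_n,\theta}/b_n$. Then
\begin{equation}\label{id}
 \E e^{S_n-\Delta_n}=e^{\sigma_n^2/2}
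\end{equation}
for a random variable $\Delta_n$ satisfying
\begin{equation}\label{Delta}
 |\Delta_n|\le C\sum_{j=1}^n
 \Bigl(\frac{|h_n(j)|}{j}+|h_n(j)|^2\,|p_{j-1}-v|\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $2\le j\le n$. Write $h:=h_n(j)$ and $p:=p_{j-1}$, and let $K$ be the colour
of the $j$th draw. Since $h_n(x)=(j/x)^Rh$, we have
$h_n(j-1)=h+Rh/j+O(|h|/j^2)$. Also $X_{j-1}=jp+O(1)$. Hence
\[
 S_{j-1}=\ip{X_{j-1},h}+\ip{p,Rh}+O(|h|/j),\qquad
 S_j=\ip{X_{j-1},h}+(Rh)_K.
\]
Thus $S_j-S_{j-1}$ equals $D:=(Rh)_K-\ip{p,Rh}$ plus an $\cF_{j-1}$-measurable
term that is $O(|h|/j)$. Given $\cF_{j-1}$, the variable $D$ has mean $0$ and
variance $q_p(h)$, and $|D|\le C|h|\le C$. By Taylor's formula,
\[
 \log\E\bigl(e^D\mid\cF_{j-1}\bigr)=\tfrac12q_p(h)+O(|h|^3)
 =\tfrac12q(h)+O\bigl(|h|^2|p-v|+|h|/j\bigr),
\]
where we used $|h|^2\le C/j$ from Lemma~\ref{Lh}. For $x\in[j-1,j]$ we have
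$h_n(x)=h+O(|h|/j)$, and so $q(h_n(x))=q(h)+O(|h|/j)$. Consequently,
\[
 \kappa_j:=\log\E\bigl(e^{S_j-S_{j-1}}\mid\cF_{j-1}\bigr)
 =\frac12\int_{j-1}^jq(h_n(x))\dd x+\varepsilon_j,
\]
with $|\varepsilon_j|\le C\bigl(|h|/j+|h|^2|p-v|\bigr)$.

The variable $e^{S_j-S_{j-1}-\kappa_j}$ is $\cF_j$-measurable and has mean $1$
given $\cF_{j-1}$, so the product of these variables over $2\le j\le n$ has mean
$1$. This is \eqref{id} with $\Delta_n:=S_1+\sum_{j=2}^n\varepsilon_j$. Since
$|S_1|\le C|h_n(1)|$, \eqref{Delta} holds too.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}, and of Corollary \ref{C}}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
\emph{Step 1: bounds.} Let $\theta\in H$. Since $|p_{j-1}-v|\le2$,
Lemma~\ref{Lh}(i) and \eqref{Delta} give $|\Delta_n|\le C$. As $\sigma_n^2$ is
bounded, \eqref{id} yields
\begin{equation}\label{bound}
 \sup_n\E e^{\ip{X_n,\theta}/b_n}<\infty\qquad\text{for every }\theta\in H.
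\end{equation}
By \eqref{red} and the inequality
$e^{|x|}\le\sum_{\theta\in\{\pm1\}^s}e^{\ip{x,\theta}}$, it follows that
\begin{equation}\label{ui}
 \sup_n\E e^{|\tX_n|}<\infty.
\end{equation}

\emph{Step 2: the limit.} We have $p_n-v=(b_n\tX_n-|X_0|v)/|X_n|$, so \eqref{ui}
gives
\begin{equation}\label{lln}
 \E|p_n-v|=O(b_n/n)=O(n^{-1/3}).
\end{equation}
Let again $\theta\in H$. Inserting \eqref{lln} and $|h_n(j)|\le Cj^{-1/2}$ in
\eqref{Delta}, we find
\[
 \E|\Delta_n|\le C\sum_{j=1}^n|h_n(j)|\,j^{-5/6}\to0
\]
by dominated convergence, since the $j$th term is at most $Cj^{-4/3}$ and tends
to $0$. Now use \eqref{id}, the bound $|\Delta_n|\le C$, the Cauchy--Schwarz
inequality, and \eqref{bound} for $2\theta$:
\[
 \bigl|\E e^{S_n}-e^{\sigma_n^2/2}\bigr|
 =\bigl|\E\bigl[e^{S_n}(1-e^{-\Delta_n})\bigr]\bigr|
 \le C\bigl(\E e^{2S_n}\bigr)^{1/2}\bigl(\E|\Delta_n|\bigr)^{1/2}\to0.
\]
Hence $\E e^{\ip{X_n,\theta}/b_n}\to e^{\sigma^2(\theta)/2}$, which by
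\eqref{red} and \eqref{Sigma} proves \eqref{mgf}.

Curtiss's theorem and the Cram\'er--Wold device turn \eqref{mgf} into
$\tX_n\dto N(0,\Sigma)$, and by \eqref{ui} all mixed moments converge. The
moments of orders one and two give the assertions on $\E X_n$ and $\Var(X_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The variables $Z_n:=\ip{\tX_n,w}$ tend to $N(0,\gamma)$ in distribution and with
all moments. Thus $\E Z_n\to0$ and $\Var Z_n\to\gamma$, which are the first two
claims. The last one follows because
$(Y_n-\E Y_n)/\sqrt{\Var Y_n}=(Z_n-\E Z_n)/\sqrt{\Var Z_n}$.
\end{proof}

\end{document}
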